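# On the number of 0-1 matrices with prescribed row and column sums and the volume of a simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok estimated the number of 0-1 matrices with given row and column sums by the optimal value of a convex program. We give a short, self-contained proof of this estimate, with the original constant and with arbitrary non-negative weights. Its difficult part is the van der Waerden inequality for the permanent, which we prove by applying the change of variables formula to two piecewise linear maps. The constant $n^n/n!$ appears as the volume of a simplex. The proof uses no stable polynomials, no inequality of Alexandrov–Fenchel type, and no induction.

## 1. Introduction and main results

A 0-1 matrix with given row and column sums can be read as a bipartite graph with given degrees or, in statistics, as a binary contingency table. The numbers of such matrices are also the coefficients of products of elementary symmetric polynomials. Barvinok [Ba10] found an estimate of these numbers that requires no sparsity or regularity of the sums.

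Let $R=(r_1,\ldots,r_m)$ and $C=(c_1,\ldots,c_n)$ be integer vectors with
$$\sum_{i=1}^m r_i=\sum_{j=1}^n c_j,\qquad 0<r_i<n,\qquad 0<c_j<m.$$
We write $\Sigma(R,C)$ for the set of $m\times n$ matrices $D=(d_{ij})$ with entries in $\{0,1\}$, row sums $R$ and column sums $C$, and we put
$$K(R,C)=\frac{(mn)!}{(mn)^{mn}}\left(\prod_{i=1}^m\frac{(n-r_i)^{n-r_i}}{(n-r_i)!}\right)\left(\prod_{j=1}^n\frac{c_j^{c_j}}{c_j!}\right).$$
Our goal is a simple proof of the main theorem of [Ba10].

**(1.1) Theorem** (Barvinok). *For positive vectors $\mathbf x\in\mathbb R^m$ and $\mathbf y\in\mathbb R^n$, put*
$$F(\mathbf x,\mathbf y)=\prod_{i=1}^m x_i^{-r_i}\ \prod_{j=1}^n y_j^{-c_j}\ \prod_{i,j}(1+x_iy_j),$$
*and let $\alpha(R,C)$ be the infimum of $F$. Then*
$$\alpha(R,C)\ \ge\ |\Sigma(R,C)|\ \ge\ K(R,C)\,\alpha(R,C).$$

To see the size of the constant, we use the bounds $s^se^{-s}\le s!\le e\sqrt s\,s^se^{-s}$ for integers $s\ge1$. Since $m,n\ge 2$, they give
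$$K(R,C)\ \ge\ (e\sqrt n)^{-m}(e\sqrt m)^{-n}\ \ge\ (mn)^{-(m+n)}.\tag{1.1.1}$$

The proof in [Ba10] quotes the following theorem, which was conjectured by van der Waerden and established by Egorychev [Eg81] and Falikman [Fa81]. A square matrix is *doubly stochastic* if it is non-negative and all its row and column sums are 1.

**(1.2) Theorem** (Egorychev, Falikman). *Every $n\times n$ doubly stochastic matrix $A=(a_{ij})$ satisfies*
$$\operatorname{per}A=\sum_{\pi\in S_n}\prod_{j=1}^n a_{\pi(j)j}\ \ge\ \frac{n!}{n^n}.$$

The difficulty of Theorem 1.1 lies here, so we prove Theorem 1.2 from first principles. This proof is the new part of the paper.

**(1.3) The idea of the proof.** With each row of $A$ we associate a piecewise linear map of $\mathbb R^n$. Adding small multiples of these maps to the identity carries a simplex onto a slightly larger simplex. Comparing volumes, we obtain an identity
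$$\sum_{\pi\in S_n}V_\pi\prod_{j=1}^n a_{\pi(j)j}=1,$$
where each $V_\pi$ is the integral of a Jacobian. A second change of variables shows that $V_\pi$ is at most the volume $n^n/n!$ of the simplex $\{x\ge0:\ x_1+\ldots+x_n\le n\}$. Theorem 1.2 follows.

## 2. Extensions and ramifications

Weights require no extra work. For a non-negative $m\times n$ matrix $W=(w_{ij})$, put
$$|\Sigma(R,C;W)|=\sum_{D\in\Sigma(R,C)}\ \prod_{i,j:\ d_{ij}=1}w_{ij}.$$

**(2.1) Theorem** ([Ba10], Theorem 2.1). *Let $\alpha(R,C;W)$ be the infimum, over positive $\mathbf x$ and $\mathbf y$, of*
$$F(\mathbf x,\mathbf y;W)=\prod_{i=1}^m x_i^{-r_i}\ \prod_{j=1}^n y_j^{-c_j}\ \prod_{i,j}(1+w_{ij}x_iy_j).$$
*Then*
$$\alpha(R,C;W)\ \ge\ |\Sigma(R,C;W)|\ \ge\ K(R,C)\,\alpha(R,C;W).$$

**(2.2) The maximum entropy matrix.** The principal application in [Ba10] describes a typical matrix with given margins. Suppose that all $w_{ij}\in\{0,1\}$, and let $\Sigma(R,C;W)$ consist of the matrices in $\Sigma(R,C)$ that vanish wherever $W$ does. Let $\mathcal P$ be the polytope of real matrices with entries in $[0,1]$, row sums $R$ and column sums $C$ that vanish wherever $W$ does. If $\mathcal P$ is not empty, the *maximum entropy matrix* $Z=(z_{ij})$ is the point of $\mathcal P$ that maximizes the strictly concave function
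$$H(X)=-\sum_{i,j}\bigl(x_{ij}\ln x_{ij}+(1-x_{ij})\ln(1-x_{ij})\bigr).$$
For a set $S$ of positions, $\sigma_S(X)$ denotes the sum of the entries of $X$ in $S$.

**(2.3) Theorem** ([Ba10], Theorems 1.4 and 2.4). *Let $\kappa>0$, $0<\delta<1$ and $n\ge m>\exp\{3(\kappa+4)/\delta^3\}$. Suppose that some $Y\in\mathcal P$ has $0<y_{ij}<1$ whenever $w_{ij}=1$. Suppose also that $\sigma_S(Z)\ge\delta mn$ and that $\epsilon=\delta\ln n/\sqrt m$ is at most 1. Then a uniformly random $D\in\Sigma(R,C;W)$ satisfies*
$$|\sigma_S(D)-\sigma_S(Z)|\ \le\ \epsilon\,\sigma_S(Z)$$
*with probability at least $1-2n^{-\kappa n}$.*

## 3. Comparisons with the literature

**(3.1) Earlier proofs.** Barvinok writes $|\Sigma(R,C;W)|$ as a multiple of an $mn\times mn$ permanent. He scales the matrix to be nearly doubly stochastic and applies the approximate form of Theorem 1.2 from [L+00]. The original proofs of Theorem 1.2 combine an inequality of Alexandrov–Fenchel type with an analysis of a minimizing matrix.

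The simplest earlier route known to us is that of Gurvits [Gu08], [Gu09], [Gu15]. Concise accounts are given in [LS10] for permanents and in [CS20] for prescribed degrees; see also [B+23] and the recent [GL26]. One extracts a coefficient from a product of linear forms, one variable at a time. The intermediate polynomials are no longer products of linear forms, and the argument needs three ingredients:

1. the class of stable polynomials, with its closure under differentiation and specialization, proved by the Gauss–Lucas theorem and a continuity argument for complex zeros;
2. a sharp inequality for a coefficient of a real-rooted polynomial in one variable;
3. an induction that accumulates the losses in the infimum.

Leake and Mohammadi Yekta [LM26] keep the induction and replace stability by a combinatorial log-concavity statement, valid for all totally unimodular systems. Their coefficient bound has a factor of order $1/s$ for a variable with exponent $s$, where Theorem 1.1 has a factor of order $1/\sqrt s$.

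**(3.2) The present proof.** We need none of these three ingredients. Our tool is the formula for the volume of an image under a map $x\mapsto x+g(x)$, where $g$ is a piecewise linear contraction. We apply it twice. Double stochasticity enters the estimate in one line, (5.3.1), and the inequality used there is $s\le\max\{s,0\}$.

Several of the devices are borrowed.

- Milnor [Mi78] and Rogers [Ro80] proved Brouwer's fixed point theorem from the fact that the volume of an image under $x\mapsto x+tg(x)$ is a polynomial in $t$ for small $t$.
- Mixed volumes are expressed as integrals of polarized Jacobians by Gromov [Gr90] and by Alesker, Dar and Milman [A+99]. Identity (5.2.1) is a formula of that kind for $n$ copies of a simplex.
- The thresholds of Section 5.1 are a weighted form of the usual rule for projecting onto a simplex, also known as water-filling.
- Section 6 follows Barvinok's reduction. It uses his generating polynomial and the scaling method of [L+00]. We shorten it by making all coefficients positive first, so that the scaling is exact. Lemma 6.1 is a special case of an inequality in [Gu09].
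- Section 7 is the argument of [Ba10], based on a suggestion of Hartigan, and is included for completeness.

We are not aware of an earlier derivation of Theorem 1.2 from such a comparison of volumes.

**(3.3) An open question.** Gurvits's method applies to more general polynomials, and in [Gu15] it gives a better constant than $K(R,C)$ by taking the degree of each variable into account. We obtain exactly $K(R,C)$. Can the better constant be recovered from a finer estimate of the numbers $V_\pi$?

Sections 4–6 contain the complete proof of Theorems 1.1, 1.2 and 2.1.

## 4. Preliminaries: volumes and contractions

In this section and the next, $n$ is an arbitrary dimension. Lipschitz constants refer to the norm $\|x\|=\max_j|x_j|$ on $\mathbb R^n$. For $r>0$, the simplex
$$\Delta(r)=\{x\in\mathbb R^n:\ x_1,\ldots,x_n\ge0,\quad x_1+\ldots+x_n\le r\}$$
has volume $r^n/n!$.

We call a map on $\mathbb R^n$ *piecewise linear* if it is continuous and finitely many hyperplanes cut $\mathbb R^n$ into regions on each of which it is affine. Linear combinations and maxima of finitely many piecewise linear functions are piecewise linear. The Jacobian matrix $g'$ of such a map $g$ is constant on each region. In statements about derivatives we ignore the hyperplanes, which have volume 0.

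**(4.1) Lemma.** *Let $g:\mathbb R^n\to\mathbb R^n$ be piecewise linear with Lipschitz constant less than 1. Then $\Phi(x)=x+g(x)$ is a bijection of $\mathbb R^n$, and every bounded Borel set $\Omega$ satisfies*
$$\operatorname{vol}\Phi(\Omega)=\int_\Omega\det(I+g')\,dx.$$

*Proof.* For each $y$, the contraction $x\mapsto y-g(x)$ has exactly one fixed point, so $\Phi$ is a bijection. On each region, $g'$ has operator norm less than 1. Hence $I+sg'$ is invertible for $0\le s\le1$, and so $\det(I+g')>0$. On that region $\Phi$ is affine and multiplies volumes by this determinant. It remains to sum over the regions. ∎

## 5. Proof of Theorem 1.2

We may assume that all $a_{ij}>0$: otherwise, replace $a_{ij}$ by $(1-\epsilon)a_{ij}+\epsilon/n$ and let $\epsilon\to0$. Put $L=1/\min_{i,j}a_{ij}$ and write $s_+=\max\{s,0\}$.

**(5.1) The maps.** For $x\in\mathbb R^n$ and $i=1,\ldots,n$, let $\lambda_i(x)$ be the smallest $\lambda\ge0$ such that
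$$\sum_{j=1}^n a_{ij}(x_j-\lambda)_+\le1.\tag{5.1.1}$$
We define
$$p_{ij}(x)=a_{ij}\bigl(x_j-\lambda_i(x)\bigr)_+\qquad\text{and}\qquad p_i=(p_{i1},\ldots,p_{in}).$$
These maps have three properties.

**(a)** *The function $\lambda_i$ is piecewise linear and 1-Lipschitz. Hence $p_i$ is piecewise linear and 2-Lipschitz.*

Indeed, (5.1.1) says that $\sum_{j\in J}a_{ij}(x_j-\lambda)\le1$ for every non-empty $J\subset\{1,\ldots,n\}$. So $\lambda_i$ is the maximum of 0 and the functions
$$\frac{\sum_{j\in J}a_{ij}x_j-1}{\sum_{j\in J}a_{ij}},$$
each of which is a weighted average of coordinates minus a constant.

**(b)** *We have $p_i(x)\in\Delta(1)$ for all $x$, and $p_{ij}(x)=0$ if $x_j<0$.*

This is immediate from the definition.

**(c)** *If $\sum_j x_j>L$, then $\sum_j p_{ij}(x)=1$.*

Indeed, in this case (5.1.1) fails at $\lambda=0$, so it holds with equality at the smallest admissible $\lambda$.

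**(5.2) The first change of variables.** Let $t_1,\ldots,t_n\ge0$ have sum $\tau<1/2$. By (a), Lemma 4.1 applies to
$$\Phi(x)=x+t_1p_1(x)+\ldots+t_np_n(x).$$
By (b), $\Phi$ maps $\Delta(L)$ into $\Delta(L+\tau)$. No other point is mapped there. If $x_j<0$, then the $j$-th coordinate of $\Phi(x)$ is negative by (b). If $\sum_jx_j>L$, then the coordinates of $\Phi(x)$ sum to more than $L+\tau$ by (c).

Since $\Phi$ is onto, $\Phi(\Delta(L))=\Delta(L+\tau)$, and therefore
$$\int_{\Delta(L)}\det\bigl(I+t_1p_1'+\ldots+t_np_n'\bigr)\,dx=\frac{(L+t_1+\ldots+t_n)^n}{n!}.$$
Both sides are polynomials in $t_1,\ldots,t_n$ and agree on a set with non-empty interior. We may thus compare the coefficients of $t_1\cdots t_n$. The $j$-th row of the matrix is $e_j+\sum_it_i\nabla p_{ij}$, where $e_j$ is the $j$-th standard basis vector. Since the determinant is linear in each row, we get
$$\sum_{\pi\in S_n}\int_{\Delta(L)}\det\bigl(\nabla p_{\pi(1)1},\ldots,\nabla p_{\pi(n)n}\bigr)\,dx=1.\tag{5.2.1}$$

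For a permutation $\pi$, put
$$\Lambda_\pi=(\lambda_{\pi(1)},\ldots,\lambda_{\pi(n)})\qquad\text{and}\qquad\Omega_\pi=\bigl\{x\in\Delta(L):\ x_j>\lambda_{\pi(j)}(x)\ \text{ for all }j\bigr\}.$$
At a point of $\Delta(L)\setminus\Omega_\pi$, one of the non-negative functions $p_{\pi(j)j}$ equals 0. It has a minimum there, so its gradient vanishes, and so does the integrand. On $\Omega_\pi$ we have $\nabla p_{\pi(j)j}=a_{\pi(j)j}\,(e_j-\nabla\lambda_{\pi(j)})$. Thus (5.2.1) reads
$$\sum_{\pi\in S_n}V_\pi\prod_{j=1}^na_{\pi(j)j}=1,\qquad\text{where}\quad V_\pi=\int_{\Omega_\pi}\det(I-\Lambda_\pi')\,dx.\tag{5.2.2}$$

**(5.3) The second change of variables.** Since $A$ is doubly stochastic, every $x$ satisfies
$$\sum_jx_j-\sum_i\lambda_i(x)=\sum_{i,j}a_{ij}\bigl(x_j-\lambda_i(x)\bigr)\ \le\ \sum_{i,j}p_{ij}(x)\ \le\ n.\tag{5.3.1}$$
Hence $x-\Lambda_\pi(x)\in\Delta(n)$ for all $x\in\Omega_\pi$. For $0<\theta<1$, the map
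$$x\ \longmapsto\ x-\theta\Lambda_\pi(x)=(1-\theta)x+\theta\bigl(x-\Lambda_\pi(x)\bigr)$$
therefore sends $\Omega_\pi$ into $\Delta\bigl((1-\theta)L+\theta n\bigr)$. By (a), $\theta\Lambda_\pi$ is a piecewise linear contraction, so Lemma 4.1 gives
$$\int_{\Omega_\pi}\det(I-\theta\Lambda_\pi')\,dx\ \le\ \frac{\bigl((1-\theta)L+\theta n\bigr)^n}{n!}.$$
Both sides are polynomials in $\theta$. Letting $\theta\to1$, we obtain $V_\pi\le n^n/n!$. Now (5.2.2) yields
$$1\ \le\ \frac{n^n}{n!}\operatorname{per}A,$$
as required. ∎

## 6. Proofs of Theorems 1.1 and 2.1

Theorem 1.1 is the case of Theorem 2.1 in which all weights equal 1. We deduce Theorem 2.1 from a statement about products of linear forms.

**(6.1) Lemma.** *Let $P=\ell_1\cdots\ell_M$, where $\ell_i(z)=\sum_{j=1}^sb_{ij}z_j$ and all $b_{ij}\ge0$. Let $k_1,\ldots,k_s$ be positive integers with sum $M$. Denote by $P_k$ the coefficient of $z^k=z_1^{k_1}\cdots z_s^{k_s}$ in $P$, and by $\beta$ the infimum of $P(z)/z^k$ over positive $z$. Then*
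$$\beta\ \ge\ P_k\ \ge\ \frac{M!}{M^M}\left(\prod_{j=1}^s\frac{k_j^{k_j}}{k_j!}\right)\beta.$$

*Proof.* The first inequality holds because $P$ has non-negative coefficients. For the second, we may assume that all $b_{ij}>0$. Indeed, adding $\epsilon>0$ to every $b_{ij}$ does not decrease $\beta$, and $P_k$ depends continuously on $\epsilon$.

The ratio $P(z)/z^k$ is homogeneous of degree 0. On the simplex $\{z>0:\ \sum_jz_j=1\}$ it tends to infinity near the boundary, because $P$ is bounded away from 0 there. So it attains the value $\beta$ at a positive point $\zeta$. The partial derivatives of its logarithm vanish at $\zeta$, that is,
$$\sum_{i=1}^M\frac{b_{ij}\zeta_j}{\ell_i(\zeta)}=k_j\qquad\text{for }j=1,\ldots,s.\tag{6.1.1}$$

We form an $M\times M$ matrix $A$ by taking, for each $j$, exactly $k_j$ copies of the column with entries
$$\frac{b_{ij}\zeta_j}{k_j\,\ell_i(\zeta)},\qquad i=1,\ldots,M.$$
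Its row sums are 1 by the definition of $\ell_i$, and its column sums are 1 by (6.1.1).

The coefficient $P_k$ is the sum of $\prod_ib_{i\phi(i)}$ over the maps $\phi:\{1,\ldots,M\}\to\{1,\ldots,s\}$ that take each value $j$ exactly $k_j$ times. Each such map comes from $\prod_jk_j!$ bijections between the rows and the columns of $A$. Therefore
$$\operatorname{per}A=\left(\prod_{j=1}^s\frac{k_j!}{k_j^{k_j}}\right)\frac{\zeta^k}{P(\zeta)}\,P_k=\left(\prod_{j=1}^s\frac{k_j!}{k_j^{k_j}}\right)\frac{P_k}{\beta}.$$
By Theorem 1.2, this is at least $M!/M^M$. ∎

**(6.2) Proof of Theorem 2.1.** We apply Lemma 6.1 to
$$P(\mathbf u,\mathbf y)=\prod_{i=1}^m\prod_{j=1}^n(u_i+w_{ij}y_j)\qquad\text{and the monomial}\qquad\prod_{i=1}^mu_i^{n-r_i}\prod_{j=1}^ny_j^{c_j}.$$
The exponents are positive and sum to $M=mn$.

In expanding $P$, put $d_{ij}=1$ when $w_{ij}y_j$ is chosen from the factor $(i,j)$, and $d_{ij}=0$ when $u_i$ is chosen. The monomial arises exactly when $D\in\Sigma(R,C)$, so its coefficient is $|\Sigma(R,C;W)|$.

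The substitution $u_i=1/x_i$ turns the ratio of $P$ to the monomial into $F(\mathbf x,\mathbf y;W)$, so $\beta=\alpha(R,C;W)$. The constant in Lemma 6.1 is $K(R,C)$. ∎

## 7. Proof of Theorem 2.3

We use Chernoff's inequality in the following form, see [Mc89]. If $T$ is a sum of independent 0-1 random variables, $\mathbf E\,T=a$ and $0\le\epsilon\le1$, then
$$\Pr\{|T-a|\ge\epsilon a\}\le2e^{-\epsilon^2a/3}.$$

We have $0<z_{ij}<1$ whenever $w_{ij}=1$, since otherwise the derivative of $H$ at $Z$ in the direction $Y-Z$ would be $+\infty$. By the Lagrange multiplier rule, there are positive $\xi_i$ and $\eta_j$ with $z_{ij}/(1-z_{ij})=\xi_i\eta_j$ at these positions. Thus
$$z_{ij}=\frac{w_{ij}\xi_i\eta_j}{1+w_{ij}\xi_i\eta_j}\qquad\text{for all }i,j.$$
The function $\ln F(\mathbf x,\mathbf y;W)$ is convex in the variables $\ln x_i$ and $\ln y_j$. Its gradient vanishes at $(\xi,\eta)$ because $Z$ has margins $R$ and $C$. Hence $F(\xi,\eta;W)=\alpha(R,C;W)$.

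Let $X$ be a random matrix with independent 0-1 entries and $\mathbf E\,X=Z$. For every $D\in\Sigma(R,C;W)$,
$$\Pr\{X=D\}=\frac{\prod_i\xi_i^{r_i}\prod_j\eta_j^{c_j}}{\prod_{i,j}(1+w_{ij}\xi_i\eta_j)}=\frac1{\alpha(R,C;W)}.$$
So, conditioned on the event $X\in\Sigma(R,C;W)$, the matrix $X$ is uniform. By Theorem 2.1 and (1.1.1), this event has probability at least $(mn)^{-(m+n)}\ge n^{-4n}$.

Since $\epsilon^2\sigma_S(Z)\ge\delta^3n\ln^2n$, Chernoff's inequality for $T=\sigma_S(X)$ gives
$$\Pr\bigl\{|\sigma_S(D)-\sigma_S(Z)|>\epsilon\,\sigma_S(Z)\bigr\}\ \le\ 2n^{4n}\exp\left\{-\tfrac13\delta^3n\ln^2n\right\}\ \le\ 2n^{-\kappa n}.$$
The last step uses $\delta^3\ln n\ge3(\kappa+4)$. ∎
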